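# Exact logarithmic corrections in the lowest tower of the $OSp(3|2)$ superspin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solutions of the Bethe equations of the periodic $OSp(3|2)$ superspin chain in every sector $(0;q)$, $q\ge1$, for all large lengths $L$, without assuming a string hypothesis. Their scaled gaps are
$$\frac{q(2q-1)}{\log L+\log\log L+4\log2+\gamma_E-1+o(1)},$$
where $\gamma_E$ is Euler's constant. For these solutions this proves the amplitude conjectured by Frahm and Martins. It also shows that the lattice coupling runs according to the two-loop beta function of the $O(1)$ sigma model, and it fixes the non-universal scale to be $L_0=e^{1-\gamma_E}/16$.

## I. Introduction

Our subject is the low energy spectrum of the integrable spin chain built on the five-dimensional representation of $OSp(3|2)$. It is the Hamiltonian limit of a model of intersecting loops with fugacity one, or equivalently of a Lorentz lattice gas [2]. Loop crossings are expected to drive such models into the Goldstone phase of the $O(N)$ sigma model with $N=1$ [3]. There the coupling vanishes logarithmically, and infinitely many scaling dimensions collapse to zero.

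Frahm and Martins [1] solved the Bethe equations of the chain numerically for up to 4096 sites. For the lowest levels in the sectors $(0;q)$ they conjectured
$$X_{(0;q)}\simeq\frac{q(2q-1)}{\log(L/L_0)},\tag{1.1}$$
with a scale $L_0$ that their data did not determine. The amplitudes agree with the watermelon exponents of Nahum et al. [4], who also found a $\log\log L$ term in the spanning number from the two-loop renormalization group.

Later numerical work covered other superalgebras, boundaries and deformations [5,7]. Granet, Jacobsen and Saleur [6] obtained the amplitudes from first order perturbation theory in the sigma model and compared them with the Bethe ansatz. The scale $L_0$ does not enter at that order. We know of no proof of (1.1) from the Bethe equations, whose roots are complex and whose integral kernel is singular.

Here we construct solutions with the root pattern observed in [1] and prove that
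$$X_{(0;q)}=q(2q-1)\,g+o(g^2),\qquad \frac1g+\log g=\log\frac L{L_0},\qquad L_0=\frac{e^{1-\gamma_E}}{16}.\tag{1.2}$$
Thus (1.1) is correct at leading order, but no constant $L_0$ in (1.1) reproduces the next order. The coupling in (1.2) is the same for all $q$. It obeys $dg/d\log L=-g^2-g^3+\dots$, which is the two-loop flow $(N-2)(g^2+g^3)$ at $N=1$. Formula (1.2) is the counterpart of Lukyanov's expansion for the Heisenberg chain [8], but its derivation uses no field theory.

The theorem concerns solutions of the Bethe equations and their energies. As in [1], their interpretation as levels rests on the algebraic Bethe ansatz [9]. We do not prove that the Bethe vectors are non-zero, or that no lower level exists in the same sector. The identification of this root pattern with the lowest levels comes from exact diagonalization in [1].

The proof reduces the Bethe equations to a single cubic condition, which becomes linear near the two ends of the root distribution. Matching a bulk solution to a Wiener–Hopf solution at the ends follows the computation of exact mass gaps in sigma models [10]. The sum rule of Section V plays the role of the dilogarithm trick of [11].

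## II. The superspin chain and its Bethe equations

The Hamiltonian is $H=-\sum_{j=1}^L(P_{j,j+1}+2E_{j,j+1})$, where $P$ is the graded permutation and $E$ is the monoid operator. Its ground state energy is $-3L$ and its Fermi velocity is $2\pi$ [1]. The scaled gap of a level with energy $\mathcal E$ is therefore
$$X=\frac{L(\mathcal E+3L)}{4\pi^2}.$$

Put $k=2q$. In the grading $bfbfb$, the sector $(0;q)$ of [1] has $L-k$ rapidities $\lambda^{(1)}_j$ and $L-k$ rapidities $\lambda^{(2)}_j$. We set $\lambda=iv/2$ and let $B(v)$ and $Q(v)$ be polynomials with these two sets of zeros. Shifts are written $\psi_s(v)=\psi(v+s)$ and $\psi_\pm=\psi_{\pm1/2}$. With $\phi=v^L$, the Bethe equations in polynomial form and the energy are
$$B\mid\phi_1Q_{-1}-\phi_{-1}Q_1,\qquad Q\mid B_1Q_1Q_{-2}-B_{-1}Q_{-1}Q_2,\tag{2.1}$$
$$\mathcal E=-L+\sum_j\frac1{[\lambda_j^{(1)}]^2+1/4}=-L+2\frac{B'(1)}{B(1)}-2\frac{B'(-1)}{B(-1)}.\tag{2.2}$$

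**Theorem.** *Fix $q\in\{1,\frac32,2,\dots\}$. For all large $L\equiv2q \pmod 2$, Eqs. (2.1) have a solution with $\deg B=\deg Q=L-2q$ and real energy, such that*
$$X=\frac{q(2q-1)}{\log L+\log\log L+4\log2+\gamma_E-1+o(1)}.\tag{2.3}$$
*For every $\eta>0$ and large $L$, all roots satisfy $|\mathrm{Re}\,\lambda|\le(1+\eta)\log L/2\pi$. Those with $|\mathrm{Re}\,\lambda|\le(1-\eta)\log L/2\pi$ have imaginary parts within $\eta$ of $\pm\frac34$ on the first level and of $\pm\frac14$ on the second.*

## III. A cubic form of the Bethe ansatz

### A. Reduction

Let $B$ be an even polynomial of degree at most $L$, and let $\tilde B$ be an odd polynomial of degree at most $L+k-1$. Write $(x,\tilde x)\wedge(y,\tilde y)=x\tilde y-\tilde xy$ and define
$$\mathbf b=(b,\tilde b)=\frac{\phi}{\phi_1\phi_{-1}}(B,\tilde B),\qquad u=\mathbf b_-\wedge\mathbf b_+,\qquad\tau=1-u.$$
The function $u$ is even. We shall solve the cubic condition
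$$\mathbf d=(d,\tilde d):=\mathbf b_1-\tau_+\mathbf b_{-1}\quad\text{is regular at }v=0.\tag{3.1}$$
For $\tilde b=0$ it is a linear problem, whose kernel is that of the Pfaffian sum rule for the loop ground state [12]. The definitions give
$$\tau_+\tau_-=1-\mathbf b\wedge\mathbf d.\tag{3.2}$$
If (3.1) holds and $B(1)\neq0$, then $b_1/b_{-1}=\tau_++O(v^L)$. Comparison with (2.2) yields
$$\tau(\pm\tfrac12)=1,\qquad\mathcal E+3L=2\tau'(\tfrac12).\tag{3.3}$$

Call $e$ a *decaying solution* if $e\phi_1\phi_{-1}/\phi$ is a polynomial of degree less than $L$ and $e_1-\tau_+e_{-1}$ is regular at $0$.

**Lemma 1.** *Assume (3.1), $\deg B=L-k$ and $B(1)\ne0$. Assume also that every decaying solution is a multiple of $b$. Then there are $a\neq0$ and $F=(f,\tilde f)$ such that $\phi a$ and $\phi F$ are polynomial, $a$ and $f$ vanish at infinity, and*
$$F_{-1}-F_1=a\,\mathbf b,\qquad a_1+a_{-1}=\mathbf b\wedge F.\tag{3.4}$$

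*Proof.* The map $a\mapsto a_{-1}+\tau_+a_1 \bmod v^L$, defined on the span of $v^{-1},\dots,v^{-L}$, acts between spaces of dimension $L$. We have
$$(a\mathbf b)_1+(a\mathbf b)_{-1}=a_1\mathbf d+(a_{-1}+\tau_+a_1)\mathbf b_{-1}.$$
The function $ab$ is $O(v^{-2})$ at infinity and has poles only at $\pm1$, so its two residues cancel. Hence $(a_{-1}+\tau_+a_1)b_{-1}$ has no residue at $0$, and the map is not onto.

Choose $a\ne0$ in its kernel. The principal parts of $a\mathbf b$ at $\pm1$ are then opposite translates of each other. The first equation in (3.4) therefore has a solution with $f=O(v^{-k})$ and $\tilde f=O(v^{k-1})$.

Let $e=\mathbf b\wedge F-a_1-a_{-1}$, which vanishes at infinity. Inserting $F=F_2+a_1\mathbf b_1$ gives $e=\mathbf b\wedge F_2-(a_{-1}+\tau_+a_1)=O(v^L)$ at the origin. Modulo functions regular at $0$,
$$e_1-\tau_+e_{-1}\equiv\tau_+\mathbf b_{-1}\wedge(F_1-F_{-1})-u_+a=-a(1-\tau_+\tau_-)\equiv0 .$$
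So $e$ is a multiple of $b$. Adding a constant to $\tilde f$ removes it. ∎

Substituting the first equation of (3.4) into the second gives
$$a_{-1}+\tau_+a_1=\mathbf b\wedge F_2,\qquad\tau_+a+a_2=\mathbf b_1\wedge F_{-1}.\tag{3.5}$$
The mirror images of (3.5), with all shifts reversed, hold as well.

By (3.4) the rational function $F\wedge F_1-aa_1$ changes sign under a unit shift, so it vanishes. This identity and the first equation of (3.4) are QQ-relations of the kind studied in [13]. With $S=\mathbf b\wedge F_1=\mathbf b\wedge F_{-1}$, the Plücker identities give
$$a_1F_{-1}+a_{-1}F_1=SF,\qquad a_+a_-u=(a_{3/2}+a_-)(a_++a_{-3/2})-S_+S_-.\tag{3.6}$$

Let $\psi$ be a component of $F$. Suppose that near some point the $n$th derivatives of $\log a$ and $\log\psi$ are $O(\varrho^{-n})$, with $\varrho$ large. Equations (3.6) are symmetric under reversal of the shifts, so Taylor expansion gives
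$$u=-4\Big(\frac{\psi''}{\psi}-2\frac{a'\psi'}{a\psi}\Big)+O(\varrho^{-4}).\tag{3.7}$$

Finally, put $Q=\phi f$. The first Bethe equation is the first component of $F_{-1}-F_1=a\mathbf b$. Equations (3.4) and (3.6) also give
$$\frac{B_1Q_1Q_{-2}-B_{-1}Q_{-1}Q_2}{Q}=\phi_2\phi_{-2}\,(b_1f_1-b_{-1}f_{-1}+b_1b_{-1}S).$$
So the second Bethe equation holds whenever $Q$ does not vanish at $0,\pm1,\pm2$.

### B. Example: $L=2$

For $L=k=2$ take
$$B=1,\quad \tilde B=-\tfrac83(v^3-v),\quad a=\frac1v,\quad f=\frac1{4v^2},\quad\tilde f=\frac43\Big(v-\frac1v\Big).$$
Then $\tau=1+8(v^2-\frac14)/(v^2-\frac94)^2$. Equation (3.3) gives $\mathcal E=-2$, as in [1].

## IV. Construction of the solutions

We use the notation
$$\ell=\frac{\log2L}\pi,\qquad\rho(v)=1+\min_\pm|v\mp i\ell|,\qquad x=\frac v{i\ell},\qquad R(v)=\Big(\frac{v^2+\ell^2}{2\ell}\Big)^{1/2}.$$
Here $R$ is cut along $[-i\ell,i\ell]$ and is positive for $v>0$. Let $\mathcal R_s$ be the rectangle $|\mathrm{Re}\,v|\le s$, $|\mathrm{Im}\,v|\le\ell$. Let $\Omega$ be the disc $|v|\le3\ell$ with the interior of $\mathcal R_{3/2}$ removed, and define
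$$\|\mathbf b\|=\sup_\Omega\big(|b|+\ell\rho^{-1/2}|\tilde b|\big).$$
Since the growth at infinity is fixed, bounds on $\Omega$ extend to larger $|v|$ by the maximum principle.

In Sections IV A and B we consider any sequence of solutions of (3.1) with $L\to\infty$ and $\|\mathbf b\|\le K$. Implied constants may depend on $K$ and $k$, and we pass to subsequences freely.

### A. Estimates near the imaginary axis

The function $\epsilon(v)=(-i\tan\frac{\pi v}2)^L$ satisfies $\epsilon\,\epsilon_{\pm1}=1$, and $|\epsilon|\asymp1$ on $\partial\mathcal R_{3/2}$. On $\mathcal R_{1/2}$,
$$|\epsilon|\le\exp\big(-\tfrac12\cos(\pi\mathrm{Re}\,v)\,e^{\pi(\ell-|\mathrm{Im}\,v|)}\big).\tag{4.1}$$
Both $\mathbf d$ and $\mathbf h=(h,\tilde h)=\mathbf b/\epsilon$ are holomorphic for $|\mathrm{Re}\,v|<2$. The function $h$ is even, $\tilde h$ is odd, and $u=\mathbf h_-\wedge\mathbf h_+$. We assume $h(0)=t\in[0,1]$. The definition of $\mathbf d$ gives
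$$\mathbf h_1-\mathbf h_{-1}=\epsilon\mathbf d-u_+\mathbf h_{-1},\tag{4.2}$$
$$\mathbf d_1=\mathbf b_2+(\mathbf h_1\wedge\mathbf b_2)\mathbf h-\epsilon\mathbf h,\qquad\mathbf d_{-1}=\epsilon\mathbf h-\tau_-\mathbf b_{-2}.\tag{4.3}$$

On $\mathcal R_{3/2}$ the weight $\rho^{1/2}$ is comparable to the modulus of the holomorphic function $((v^2+(\ell+2)^2)/\ell)^{1/2}$. The maximum principle therefore gives $h=O(1)$ and $\ell\tilde h=O(\rho^{1/2})$ there. Hence $u=O(\rho^{1/2}/\ell)$ on $\mathcal R_1$. These bounds use only $\|\mathbf b\|\le K$. By (4.3) and the maximum principle, $d=O(1)$ and $\ell\tilde d=O(\rho^{1/2})$ on $\mathcal R_{3/2}$.

We next improve these bounds to
$$\ell u=O(e^{-\pi\rho})\ \text{ on }\mathcal R_s\ (s<1),\qquad h-t,\ \ell\tilde h=O(e^{-3\rho})\ \text{ on }\mathcal R_s\ (s<\tfrac32).\tag{4.4}$$
Apply Cauchy's formula to $\log\tau$ with kernel $\pi/\sin\pi(v'-v)$, on a rectangle of width one and height $2\ell$. The vertical sides combine into $\log(\tau_+\tau_-)$, which is doubly exponentially small by (3.2) and (4.1). This gives the first estimate.

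Similarly, the kernel $(\pi/2)^2/\sin^2\frac\pi2(v'-v)$ on a rectangle of width two expresses $\mathbf h'$ through the right side of (4.2) and the values on the horizontal sides. Thus $h'$ and $\ell\tilde h'$ are $O(e^{-3\rho})$. Integration from $0$ gives the second estimate.

On $\mathcal R_s$ with $s<\frac12$, Eqs. (4.3) now become
$$\mathbf d_1\simeq(b_2+t^2\tilde b_2,\ \tilde b_2),\qquad\mathbf d_{-1}\simeq-\mathbf b_{-2}.\tag{4.5}$$
The errors are $O(e^{-2\rho})$ in the first component and $O(e^{-2\rho}/\ell)$ in the second.

### B. The limit of large systems

Near the upper end put $v=i\ell+iz/\pi$. Then $\epsilon\to\exp(-e^{-z})$ and $u\to0$ locally uniformly. The functions $b$ and $\ell\tilde b$ are locally bounded, and their limits satisfy the hypotheses of Lemma 2 in Appendix A. With (4.4) this gives
$$b\to t\beta'(z),\qquad\ell\tilde b\to\kappa\beta(z)\tag{4.6}$$
for some constant $\kappa$, where $\beta$ is the function (A.1).

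Away from the ends we use Lemma 3 in Appendix B. Define $\hat{\mathbf b}(w)$ to be $-\mathbf b(w-1)$ on the left, $\mathbf d(w)$ in the middle and $\mathbf b(w+1)$ on the right. Interpolate smoothly in two narrow strips just beyond $|\mathrm{Re}\,w|=\frac12$.

Let $p(x)$ be the polynomial part of $\ell\tilde b/R$. It has bounded coefficients, degree at most $k-2$ and parity $(-1)^k$. By (4.5) and Lemma 3 with $n=-1$, $\nu=0$,
$$\ell\tilde b/R=p(x)+O(\rho^{-1}\log\rho).\tag{4.7}$$
This formula and the next hold for $\rho\ge8$ in $\Omega\setminus\mathcal R_s$, for any fixed $s>\frac32$.

For the first component, (4.5) gives $\bar\partial\hat b=-\frac12t^2\theta'(\mathrm{Re}\,w)\,\tilde b(w+1)+O(e^{-2\rho})$. Here $\theta$ rises from $0$ to $1$ across the right interpolation strip. Lemma 3 with $n=1$, $\nu=\frac12$, together with (4.7), yields
$$bR=\Pi(x)+t^2\mathcal C_p(x)+O(\rho^{-1/2}\log\rho),\qquad\mathcal C_p(x)=\frac i{4\pi}\int_{-1}^1\frac{(1-y^2)p(y)}{x-y}\,dy.\tag{4.8}$$
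The polynomial part $\Pi$ is a constant for odd $L$ and a multiple of $x$ for even $L$. Evaluating at one point with bounded $\rho$ shows that $\Pi$ is bounded. In particular $b=O(\rho^{-1/2})$ outside $\mathcal R_{7/4}$.

Near the upper end $R\to i(z/\pi)^{1/2}$, and $\beta\sim2\sqrt{2z}$ as $z\to+\infty$. Comparing (4.6) with (4.7) and (4.8), we find for the limiting quantities
$$\kappa=\frac{i\,p(1)}{2\sqrt{2\pi}},\qquad\Pi(1)=it\sqrt{2/\pi}-t^2\mathcal C_p(1).\tag{4.9}$$

These results imply the a priori bound
$$\limsup\|\mathbf b\|\le K_0\Big(1+\max_{|x|\le3}|p|\Big),\qquad K_0\text{ independent of }K.\tag{4.10}$$
To see this, fix a large $D$ and split $\Omega$ into three parts.

- For $\rho\le D$, use (4.6) and (4.9). If either of the fixed functions $\beta'$ and $\rho^{-1/2}\beta$ ever occurs with a non-zero coefficient, it is bounded on the limit of $\Omega$. Its supremum is then an absolute constant.
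- For $\rho\ge D$ outside $\mathcal R_{7/4}$, use (4.7) and (4.8).
- For $\rho\ge D$ and $\frac32\le|\mathrm{Re}\,v|\le\frac74$, use (4.3). Lemma 3 gives for $\mathbf d$ on $\mathcal R_{3/4}$ the same size bounds as for $\mathbf b$ in the second part. The term $\epsilon h$ adds at most $1+O(e^{-3\rho})$.

All terms that depend on $K$ vanish as $L\to\infty$ and then $D\to\infty$.

### C. Existence

Take the coefficients of $B$ and $\tilde B$ in $i^L\mathbb R$, so that $\mathbf h$, $\tau$ and $p$ are real. These pairs form a real vector space of dimension $L+1+\lfloor k/2\rfloor$. On the ball $\|\mathbf b\|\le K$, for large $L$, condition (3.1) is equivalent to
$$(1+\tau_-)\mathbf h_1-(1+\tau_+)\mathbf h_{-1}=O(v^L).\tag{4.11}$$
Indeed, taking the wedge product of either condition with $\mathbf h$ gives $\tau_+\tau_-=1+O(v^L)$, and $1+\tau_-$ does not vanish at $0$. The first component of (4.11) is odd and the second is even, so (4.11) consists of $L$ real equations.

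Let $p^*=2\sqrt{2\pi}\,P'_{k-1}$, where $P_n$ is the Legendre polynomial. Choose $K>K_0(1+\max_{|x|\le3}|p^*|)$. Supplement (4.11) by
$$h(0)=t,\qquad p=tp^*,\qquad0\le t\le1.$$
This system is square. By (4.10) it has no solution on the sphere $\|\mathbf b\|=K$ for large $L$. At $t=0$ it is odd in $\mathbf b$, so its Brouwer degree is odd by Borsuk's theorem. The degree is the same at $t=1$.

It remains to impose $\deg B\le L-k$. Let $m(b)$ be the vector of coefficients of $x^j$, $j\ge2-k$, in the expansion of $-ibR$ at infinity. By parity it has $\lfloor k/2\rfloor$ real entries. At $t=1$, Eqs. (4.8) and (4.9) show that, up to $o(1)$, these entries are
$$\sqrt{\frac2\pi}-\frac1{4\pi}\int_{-1}^1(1+y)\,p\,dy,\qquad\frac1{4\pi}\int_{-1}^1y^j(1-y^2)\,p\,dy\quad(0\le j\le k-3,\ j\equiv k \bmod 2).$$
The second group vanishes exactly for multiples of $P'_{k-1}$, and $\int_{-1}^1(1+y)P'_{k-1}\,dy=2$. Hence $m(b)=\mathsf A(p-p^*)+o(1)$ with a fixed invertible matrix $\mathsf A$.

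Now deform the equation $p=p^*$ through
$$(1-s)(p-p^*)+s\,\mathsf A^{-1}m(b)=0,\qquad0\le s\le1.$$
Every solution in the ball has $p=p^*+o(1)$, so by (4.10) none lies on the sphere. The degree remains odd. We obtain a solution of (3.1) with $m(b)=0$.

For this solution $\kappa=ik(k-1)/2$. Moreover $bR$ converges to
$$\mathcal C_{p^*}(x)=i\sqrt{2/\pi}\,(1-x^2)\,\mathsf Q'_{k-1}(x),\tag{4.12}$$
where $\mathsf Q_n$ is the Legendre function of the second kind. In particular $\deg B=L-k$. By (4.4), $B(1)\ne0$.

The last hypothesis of Lemma 1 also holds for large $L$. Otherwise we could subtract a multiple of $b$ and normalize, obtaining decaying solutions with $(e/\epsilon)(0)=0$ and $\sup_\Omega|e|=1$. These obey the first components of (4.2) and (4.3), with the coefficients $u_\pm$ and $\mathbf h_1\wedge\mathbf b_2$ unchanged. The estimates for $b$ thus apply to $e$ with $t=0$. They give $e=O(\rho^{-1/2})$ on $\Omega$ and $e\to0$ near both ends, a contradiction.

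### D. The remaining Q-functions and the roots

Take $a$ and $F$ from Lemma 1, normalized by $\sup_\Omega\rho^{1/2}|a|=1$. Sum the first equation of (3.4) horizontally, away from the imaginary axis. Outside the interior of $\mathcal R_{1/2}$ this gives $f=O(\log(5\ell/\rho))$.

Since $a\tilde b=O(1/\ell)$, summing its polynomial and decaying parts separately shows that $\tilde f$ has bounded oscillation there. The second equation of (3.4) at $v=2i\ell$ then shows that $\tilde f$ is bounded. To compare $\tilde f(v)$ with $\varphi_\pm=\tilde f(\pm i\ell)$, move both points horizontally by about $(\rho\ell)^{1/2}$ and apply Cauchy's estimate. Near the respective end this gives
$$\tilde f=\varphi_\pm+O\big((\rho/\ell)^{1/2}\big).\tag{4.13}$$

The second equation of (3.4) now gives $a=O(1)$ outside the interior of $\mathcal R_{1/2}$, and $a=O(\rho^{-1/2})$ outside $\mathcal R_{3/4}$. By (3.5), $a_1+a_{-1}=O(e^{-2\rho})$ on $\mathcal R_{1/4}$. Lemma 3 with $n=1$, $\nu=0$ therefore yields
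$$aR=\alpha+O(\rho^{-1}\log\rho)\qquad(v\notin\mathcal R_{3/4},\ \rho\ge8),\tag{4.14}$$
where $\alpha=(aR)(\infty)$. Inserting this in (3.4) at large fixed $\rho$ gives $2|\alpha|=\sqrt{2/\pi}\,|\varphi_\pm|+o(1)$.

Suppose that $\alpha\to0$. The limits of $a$ near the ends would then satisfy $a_1+a_{-1}=0$ and decay, so they would vanish. Together with (4.14) this contradicts the normalization. Hence $|\alpha|\asymp|\varphi_\pm|\asymp1$.

It follows that $a$ and $f$ have exact orders $v^{-1}$ and $v^{-k}$ at infinity. Thus $\deg Q=L-k$, and (3.7) gives the exact relation
$$\lim_{v\to\infty}v^2u=-4k(k-1).\tag{4.15}$$

We can now locate the roots at distance at least $\eta\ell$ from the ends. The sum for $f$ is a Riemann sum. By (4.12) and (4.14), outside $\mathcal R_{1/2}$ it converges to a non-zero multiple of $\mathsf Q_{k-1}(x)$.

Both $\mathsf Q_{k-1}$ and (4.12) are functions of the second kind for positive weights on $[-1,1]$. They therefore have no zeros in the cut plane or on either side of the cut. Near the axis, $b/\epsilon\to1$ on $\mathcal R_{3/2-\eta}$. On the right half of $\mathcal R_{1/2-\eta}$ we have $\epsilon f=a_1h_1+\epsilon f_2\neq0$ by (4.1) and (4.14), and the left half is analogous.

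This proves the statement on the roots. It also shows that $Q\ne0$ at $0,\pm1,\pm2$, so both equations (2.1) hold.

## V. Finite-size energies

### A. A sum rule

We express $\tau'(\frac12)$ as an integral around the upper end. Fix a small $\delta>0$, put $v_0=i(1-\delta)\ell$, and work in the disc $|v-i\ell|\le3\delta\ell$. A quantity is called *negligible* if it is $O(e^{-c\ell})$ for some $c>0$. Let
$$G=\{v\in\mathcal R_{1/2}:\ |\epsilon|<\ell^{-3/4}e^{\mathrm{Im}\,v-\ell}\}.$$
This is a tongue around the imaginary axis, on which $\rho\to\infty$ uniformly.

For $\mathrm{Re}\,v\le0$, Eqs. (3.4) and (3.5) give
$$\epsilon\tilde f=\epsilon\tilde f_2+a_1\tilde h_1,\qquad\tau_+a_1=\epsilon\,\mathbf h\wedge F_2-a_{-1},\qquad\tau_+\epsilon a=\mathbf h_1\wedge F_{-1}-\epsilon a_2.\tag{5.1}$$
For $\mathrm{Re}\,v\ge0$ we use their mirror images.

By (4.4), (4.13) and (5.1), $|\tilde f/\varphi_+-1|<\frac15$ outside $G$. So $\Lambda=\log(\tilde f/\varphi_+)$ is holomorphic there. By (3.2), (4.14) and (5.1), the function $\mu=\log(-a_{-1}/a_1)$ is holomorphic on the closure of $G$, and
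$$\mu=\log\tau_++O(\ell^{1/2}\epsilon)=-\log\tau_-+O(\ell^{1/2}\epsilon).\tag{5.2}$$

Introduce the forms
$$\omega_1=(\Lambda_{-1}-\Lambda_1)\,d\log a,\qquad\omega_2=(\mu+\Lambda_1-\Lambda_{-1})\,d\log(\epsilon\tilde f),$$
$$\omega_3=\Lambda_{-2}\,d\log a_{-1}-\Lambda_2\,d\log a_1 .$$
Equations (3.4) and (3.6) give
$$e^{\Lambda_{-1}-\Lambda_1}=1+\frac{a\tilde b}{\tilde f_1},\qquad e^{\mu+\Lambda_1-\Lambda_{-1}}=1-\frac{(\mathbf h\wedge F_1)\,\epsilon\tilde f}{a_1\tilde f_{-1}}.\tag{5.3}$$
Hence $\omega_1$ is holomorphic outside $G\pm1$, even at the zeros of $a$. The forms $\omega_2$ and $\omega_3$ are holomorphic in $G$.

We need four contours:

- $I=v_0+[-\sigma,\sigma]$ is the horizontal section of the closure of $G$ through $v_0$.
- $J$ consists of the two segments $v_0\pm[\sigma,1-\sigma]$. Both $I$ and $J$ run from left to right.
- $\Gamma_0$ is the part of $\partial G$ above $I$, oriented counterclockwise.
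- $\Gamma$ runs from $v_0+1+\sigma$ to the right, follows $|v-i\ell|=2\delta\ell$ counterclockwise, and returns horizontally to $v_0-1-\sigma$.

Cauchy's theorem gives
$$\int_{\Gamma\cup I\cup J}\omega_1=\int_{\Gamma_0+1}\omega_1+\int_{\Gamma_0-1}\omega_1=-\int_{\Gamma_0}\Lambda\,d\mu-\int_I\omega_3 .$$
Integrate by parts and write $\mu=(\mu+\Lambda_1-\Lambda_{-1})+(\Lambda_{-1}-\Lambda_1)$. The first summand times $d\Lambda$ continues holomorphically into $G$, so its integral can be moved to $I$. The result is
$$\int_I\mu\,d\log\epsilon=\int_\Gamma\omega_1+\int_I\omega_3-\int_{\Gamma_0}(\Lambda_{-1}-\Lambda_1)\,d\Lambda+\Delta,\tag{5.4}$$
$$\Delta=[\Lambda\mu]_{\partial\Gamma_0}+\int_I\omega_2+\int_J\omega_1+\int_I(\Lambda_{-1}-\Lambda_1)\,d\log(\epsilon a).$$

*The remainder $\Delta$ is negligible.* For real $\xi$ we have $\log|\epsilon(v_0+\xi)|\sim-e^{\pi\delta\ell}\cos\pi\xi$ and $|\epsilon'/\epsilon|\asymp e^{\pi\delta\ell}$. Thus $\frac12-\sigma$ and $\int_I|d\epsilon|$ are negligible. On $J$ we have $|\epsilon|^{\pm1}\le\ell e^{\delta\ell}$ and $\int_J|d\log\epsilon|=O(\ell)$.

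Equations (5.1) express $\epsilon\tilde f$ and $\epsilon a$ as linear functions of $\epsilon$. Their coefficients are holomorphic and bounded in a fixed neighbourhood of the relevant half of $I\cup J$, where also $\tilde h$ and $\tilde h_{\pm1}$, with the appropriate sign, are $O(e^{-3\delta\ell})$. The four terms of $\Delta$ are now estimated in order.

- At the ends of $I$, $\mu$ is negligible by (4.4) and (5.2).
- On $I$, $\epsilon\tilde f$ has negligible variation, and $|\omega_2|\le C\ell^{1/2}|d(\epsilon\tilde f)|$ by (5.3).
- On $J$, $|\omega_1|\le C|\tilde h\,\epsilon\,da|$, whose integral is $O(\ell^2e^{-2\delta\ell})$.
- On $I$, $\log(\epsilon a)$ has bounded variation, and $\Lambda_{-1}-\Lambda_1=O(\tilde h)$.

The same bounds show that $\tilde f_{-1}-\tilde f_1=\epsilon a\tilde h$ is negligible and has negligible variation on $I\cup J$.

*The left side of (5.4).* Use (5.2) and $d\log\epsilon=\pi L\,dv/\sin\pi v$. Up to a negligible error the left side is
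$$-\pi L\int_{v_0-1/2}^{v_0+1/2}\Theta\,dv,\qquad\Theta=\frac{\log\tau}{\cos\pi v}.$$
The function $\Theta$ is even and holomorphic on $\mathcal R_{3/4}$. For $|\mathrm{Im}\,v|\le|v_0|$ it has period one up to a doubly exponentially small error, by (3.2). Integrate $\Theta\tan\pi v$ around the rectangle $-\frac14\le\mathrm{Re}\,v\le\frac34$, $|\mathrm{Im}\,v|\le|v_0|$. This shows that the integral of $\Theta$ above equals $\Theta(\frac12)+O(e^{-3\pi|v_0|})$. Since $\Theta(\frac12)=-\tau'(\frac12)/\pi$, the left side of (5.4) is $L\tau'(\frac12)$ up to a negligible error.

*The right side of (5.4).* Near $v_0$, glue the line $\mathrm{Re}\,v=1$ to the line $\mathrm{Re}\,v=-1$, using the coordinate $w=v\mp1$. By (4.4) and (5.1), the two definitions of $\Lambda$, and of $a$ up to sign, agree up to negligible errors on an overlap of fixed width. After a negligible correction by a Cauchy integral, $\Lambda$ and $\log a$ are holomorphic with bounded oscillation on a disc of radius $\delta\ell/3$. Their $n$th derivatives are therefore $O(\ell^{-n})$. The same holds along the rest of $\Gamma$.

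On the glued surface the integral of $\omega_3$ closes the contour $\Gamma$. The first two terms on the right of (5.4) thus sum to $-2\oint\Lambda'(a'/a)\,dv+O(\ell^{-3})$. For the third term,
$$\int_{\Gamma_0}(\Lambda_{-1}-\Lambda_1)\,d\Lambda=\int_{\Gamma_0+1}\Lambda_{-1}\,d\Lambda+\int_{\Gamma_0}\Lambda_{-1}\,d\Lambda-[\Lambda\Lambda_1]_{\partial\Gamma_0}.$$
The two boundary values cancel under the gluing. Join the two paths through $J$ and deform them outwards. The new path runs from $v_0+\frac32$ to $v_0-\frac12$, up to negligible lengths, and so it is closed on the glued surface. Since $\Lambda_{-1}=\Lambda-\Lambda'+\frac12\Lambda''+O(\ell^{-3})$, the integral equals $-\oint\Lambda'^2\,dv+O(\ell^{-3})$.

Adding $\oint\Lambda''dv$, which is negligible, we arrive at
$$L\tau'(\tfrac12)=\oint\Big(\Lambda''+\Lambda'^2-2\Lambda'\frac{a'}a\Big)dv+O(\ell^{-3}).\tag{5.5}$$
By (3.7) the integrand is $-u/4+O(\ell^{-4})$, except on a piece of bounded length at the seam.

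### B. The running coupling

It remains to evaluate (5.5) with error $o(\ell^{-2})$. We first build a smooth function $\hat u$ on the whole $w$-plane.

For $|\mathrm{Im}\,w|<\ell$, let $\check{\mathbf b}$ interpolate between $-\mathbf b(w-1)$, $\mathbf d(w)$ and $(b+\tilde b,\tilde b)(w+1)$. These agree on the overlaps up to the errors in (4.5). Put $\hat u=\check{\mathbf b}_-\wedge\check{\mathbf b}_+$, which equals $u(w\pm1)$ for $\pm\mathrm{Re}\,w\ge2$. For $|\mathrm{Im}\,w|\ge\ell$, put $\hat u=u(w+\chi(\mathrm{Re}\,w))$, with $\chi$ as in Appendix B. Cut $\hat u$ off near $\pm i\ell$ as in that appendix, and take its even part.

The density $j=\bar\partial\hat u/\pi$ is odd and is supported in $|\mathrm{Re}\,w|\le5$. It is $O(e^{-\rho}/\ell)$ for $|\mathrm{Im}\,w|<\ell$. Elsewhere Cauchy's estimates give $j=O(1/\ell\rho^2)$, and $j=O(|w|^{-3})$ for $|w|\ge3\ell$. Define
$$r=\int_{\mathrm{Im}\,w>0}j\,d^2w,\qquad M=\int_{\mathrm{Im}\,w>0}(w-i\ell)\,j\,d^2w.$$

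Near the seam, both $\hat u$ and the integrand of (5.5) have derivatives $O(\ell^{-3})$. We may therefore replace the integrand by $-\hat u/4$ there and open the contour to the horizontal line through $v_0$. Stokes' theorem then gives the first relation below. The second follows from $\hat u(w)=\int j(w')\,d^2w'/(w-w')$ and (4.15):
$$L\tau'(\tfrac12)=-\frac{i\pi r}2+O(\ell^{-3}),\qquad i\ell r+M=-2k(k-1).\tag{5.6}$$

The same representation can be written as
$$\hat u(w)=\frac1{w-i\ell}\Big[r+\int_{\mathrm{Im}\,w'>0}\frac{(w'-i\ell)\,j}{w-w'}\,d^2w'\Big]+(w\to-w).\tag{5.7}$$
For large $y$ it implies
$$u(i\ell+iy)=\frac ri\Big(\frac1y-\frac1{y+2\ell}\Big)+O\Big(\frac{\log y}{\ell y^2}\Big).$$
This estimate holds in a sector and may be differentiated. At height $\ell+y$, the horizontal integral of $j$ is $u'(i\ell+iy)/\pi+O(1/\ell y^3)$.

Let $M_T$ be the part of $M$ that comes from heights below $\ell+T$. Integration by parts gives
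$$M=M_T+\frac{ir}\pi\Big(1+\log\frac{2\ell}T\Big)+O\Big(\frac{\log T}{\ell T}\Big).\tag{5.8}$$

To find $M_T$, evaluate (5.7) at $w=i\ell+\xi$ with $\xi>0$. Let first $L\to\infty$ and then $\xi\to\infty$. Using $\int_T^\infty dy/[y(\xi-iy)]=\xi^{-1}\log(1+i\xi/T)$, we obtain
$$\ell\hat u=\frac{\ell r}\xi+\frac1{\xi^2}\Big[\ell M_T+\frac{i\ell r}\pi\log\frac{i\xi}T+O\Big(\frac{\log T}T\Big)+o(1)\Big].$$
The same limit is known from (4.6) and (A.2). With $z=-i\pi(\xi+1)$ it equals
$$i\pi\kappa(\beta\beta''-\beta'^2)+O(z^{-3})=-\frac{4i\pi\kappa}z\Big[1+\frac{\log z+c_0-3}z\Big]+o(z^{-2})$$
$$=\frac{4\kappa}\xi+\frac{4i\kappa}{\pi\xi^2}\big[\log(i\pi\xi)+c_0-3\big]+o(\xi^{-2}),$$
where $c_0=1+\gamma_E+2\log2$.

Comparison gives $\ell r\to4\kappa$ and $M_T=\frac{ir}\pi(\log\pi T+c_0-3)+O(\log T/\ell T)+o(1/\ell)$. Letting $T\to\infty$ in (5.8), we find
$$M=\frac{ir}\pi\big(\log2\pi\ell+c_0-2+o(1)\big).$$
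Equations (5.6) now yield
$$L\tau'(\tfrac12)=\frac{\pi^2k(k-1)}{\pi\ell+\log2\pi\ell+c_0-2+o(1)}.$$
Since $\pi\ell=\log2L$, $k=2q$ and $X=L\tau'(\frac12)/2\pi^2$, this is (2.3). The result does not depend on the subsequence, so the theorem is proved. ∎

## Appendix A: The solution at the end points

Let $\Sigma_c=\{\mathrm{Re}\,Z>0,\ |\mathrm{Im}\,Z|<c\}$. Define, by analytic continuation from real $z$,
$$\beta(z)=\frac{\sqrt{2\pi}}{2\pi i}\int_{1-i\infty}^{1+i\infty}s^{s-3/2}e^{s(z-1)}\,ds.\tag{A.1}$$
The factor $s^s$ decays for $\pi/2<|\arg s|<3\pi/2$, so the contour can be bent into a Hankel contour. Watson's lemma, with $s^se^{-s}=1+s(\log s-1)+\dots$, gives
$$\beta(z)=2\sqrt{2z}\Big[1-\frac{\log z+c_0}{2z}+O\Big(\frac{\log^2z}{z^2}\Big)\Big],\qquad c_0=1+\gamma_E+2\log2.\tag{A.2}$$
This holds in closed subsectors of $|\arg z|<\pi$ and may be differentiated.

**Lemma 2.** *Let $\psi(Z)$ be entire. Suppose that each of the following is $O((1+|Z|)^{1/2})$:*

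1. *$\psi$, outside $\Sigma_{3\pi/2}$;*
2. *$\psi\exp(e^Z)$, in $\Sigma_{3\pi/2}$;*
3. *$\psi(Z+i\pi)-\psi(Z-i\pi)$, in $\Sigma_{\pi/2}$.*

*Suppose also that $\psi\exp(e^Z)\to t$ as $Z\to+\infty$. Then $\psi=t\beta'(z)+\kappa\beta(z)$ with $z=-Z$, for some $\kappa$. If $\psi$ is bounded as $Z\to-\infty$, then $\kappa=0$.*

*Proof.* Let $\mathcal M(s)=\int_{\mathbb R}\psi\,e^{sZ}dZ$ for $\mathrm{Re}\,s>0$. Rotating the negative half of the contour continues $\mathcal M$ to $|\arg s|\le\pi$. There it is $O(|s|^{-3/2})$ at $0$ and at most $e^{C|s|\log|s|}$ at infinity.

For $s<0$ put
$$N(s)=\int_{\partial\Sigma_{\pi/2}}\psi(Z\pm i\pi)\,e^{sZ}dZ,$$
with counterclockwise orientation. By hypothesis 3, both signs give the same value. Deforming the contour shows that $\mathcal M=\pm e^{\pm i\pi s}N$ for $\arg s=\pm\pi$. Consequently $\mathsf m(s)=\mathcal M(s)\,e^ss^{1/2-s}$ is single valued, with at most a simple pole at $0$.

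We claim that $\mathsf m=O(|s|^{3/4})$ on the four half-axes.

- For $s\to+\infty$, we have $\mathcal M/\Gamma(s)\to t$, so $\mathsf m\to\sqrt{2\pi}\,t$.
- For $s\to-\infty$, move the left side of $\partial\Sigma_{\pi/2}$ to $\mathrm{Re}\,Z=\log|s|$. This gives $|N|\le Ce^{|s|}|s|^{-|s|}\log|s|$.
- For $s=\pm iy$, integrate vertically from $\pm i\infty$ to $\pm i(\pi/2-1/y)$, and then horizontally to the right. This gives $|\mathcal M|\le Ce^{-\pi y/2}\log^{3/2}y$.

By the Phragmén–Lindelöf theorem in each quadrant, $\mathsf m=\sqrt{2\pi}\,(t+\kappa/s)$. Inverting the transform gives the formula. If $\psi$ is bounded, then $\mathcal M=O(1/s)$ as $s\downarrow0$, which forces $\kappa=0$. ∎

## Appendix B: Continuation across the roots

Let $\mathcal S$ be the strip $|\mathrm{Im}\,w|<\ell$. Let $\hat R$ be the continuation of $R$ to $\mathcal S$ from the right half-plane, so that $\hat R=-R$ on the left.

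**Lemma 3.** *Let $n=\pm1$ and $0\le\nu<1$, and let $\psi$ be rational with poles in $[-1,1]$. Let $\hat\psi$ be smooth in $\mathcal S$, with bounded $\bar\partial\hat\psi$, and equal to $\pm\psi(w\pm1)$ for $\pm\mathrm{Re}\,w\ge2$. Suppose that, for $|w|\le6\ell$, both $\hat\psi$ and the restriction of $\psi$ to the exterior of $\mathcal R_{3/2}$ are $O(\rho^{\nu-n/2})$.*

*Put $\Psi=\hat\psi\hat R^n$ in $\mathcal S$ and $\Psi=\psi R^n$ elsewhere. Let $\Pi$ be the polynomial part of $\psi R^n$. Then, for $|w|\le4\ell$ and $\rho\ge6$,*
$$\Psi(w)=\Pi(w)+\frac1\pi\int_{\mathcal S}\frac{(\hat R^n\,\bar\partial\hat\psi)(w')}{w-w'}\,d^2w'+O(\rho^{\nu-1}\log\rho).$$

*Proof.* Let $\chi$ be smooth, odd and non-decreasing, with $\chi=1$ on $[2,\infty)$. Outside $\mathcal S$, replace $\psi(w)$ by $\psi(w+\chi(\mathrm{Re}\,w))$. By Cauchy's estimate this changes $\Psi$ by $O(\rho^{\nu-1})$. Multiply by a smooth cutoff that vanishes for $\rho\le5$ and equals one for $\rho\ge6$.

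The resulting function is smooth. Its $\bar\partial$-derivative differs from $\hat R^n\bar\partial\hat\psi\,\mathbf 1_{\mathcal S}$ by a term supported in $|\mathrm{Re}\,w|\le5$. Apart from integrable singularities at $\pm i\ell$, this term is $O(\rho^{\nu-1})$, so its Cauchy transform is $O(\rho^{\nu-1}\log\rho)$.

Now apply the Cauchy–Pompeiu formula in the disc $|w|<5\ell$. On the boundary circle the function equals $\psi R^n+O(\ell^{\nu-1})$. The boundary integral is therefore $\Pi+O(\ell^{\nu-1})$. ∎
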